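\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\bx}{\bar{\xi}}

\title{A short proof of self-normalized Cram\'er type\\
moderate deviations for martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a martingale $S_n$ with square bracket $[S]_n$, Fan, Grama, Liu and Shao
estimated the relative error of the normal approximation to
$\PP(S_n/\sqrt{[S]_n}\geq x)$. We derive both of their expansions, with smaller
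error terms, from one short argument. It places $\sqrt{[S]_n}$ between a
harmonic and an arithmetic mean, so that the upper and the lower bound both
reduce to a sum with bounded increments.

\medskip
\noindent\emph{Keywords:} martingales; self-normalization; moderate deviations;
Berry--Esseen bound.
\end{abstract}

\section{Introduction}

Consider independent centered random variables $X_1,\dots,X_n$, and write
\[
S_n=\sum_{i=1}^nX_i,\qquad [S]_n=\sum_{i=1}^nX_i^2,\qquad W_n=S_n/\sqrt{[S]_n}.
\]
Denote by $\Phi$ the standard normal distribution function and put
$\tail=1-\Phi$. Cram\'er's theorem compares the tail of the standardized sum
with $\tail$ under a moment condition of exponential type. The self-normalized
sum $W_n$, which is a monotone function of Student's statistic, needs much less.
Shao \cite{S97} found its large deviations without any moment condition. For
identically distributed summands with a moment of order $2+\rho$, $0<\rho\leq1$,
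the work of Shao \cite{S99} and of Jing, Shao and Wang \cite{JSW03} gives
\begin{equation}\label{iid}
\frac{\PP(W_n\geq x)}{\tail(x)}=\exp\Big\{O(1)(1+x)^{2+\rho}n^{-\rho/2}\Big\},
\qquad 0\leq x=o(\sqrt n).
\end{equation}
More general statistics and weakly dependent sequences are treated in
\cite{SZ16}, \cite{GSS22} and \cite{J26}.

The extension to martingale differences is due to Fan, Grama, Liu and Shao
\cite{FGLS}. Under conditions (A1)--(A3) below, their main theorem is the
expansion
\begin{equation}\label{old}
\frac{\PP(W_n\geq x)}{\tail(x)}=\exp\Big\{O(1)\Big(x^{2+r}\varepsilon_n^{r}
+x^2\delta_n^2+(1+x)\big(\varepsilon_n^{\rho/(3+\rho)}+\delta_n\big)\Big)\Big\},
\qquad r=\min\{\rho,1\}.
\end{equation}
They obtain a second expansion under the stronger condition (A4), and Fan and
Shao \cite{FS23} later relaxed (A1) in that setting. The hard part of
\cite{FGLS} is the upper bound. There the square root is linearized, and the
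remainder is controlled by splitting the event into five pieces according to the
size of $[S]_n$. This takes three different exponential weights and several
exponential and moment inequalities for martingales. Two Berry--Esseen bounds
are also needed, one deduced from a theorem of Joos and one proved in a
supplement.

This paper gives a direct proof of both expansions. It rests on three
observations.
\begin{enumerate}
\item Outside one very unlikely event, truncating the increments preserves the
inequality $W_n\geq x$, path by path.
\item We have $2q/(1+q)\leq\sqrt q\leq(1+q)/2$, and both bounds have bounded
first and second derivatives on $[0,\infty)$. Either can be telescoped along the
martingale. No remainder is left to estimate, and one computation serves the
upper and the lower bound.
\item Jensen's inequality can replace the time change in Bolthausen's method
\cite{Bo82}. One short argument then gives the Berry--Esseen bound in both
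settings.
\end{enumerate}
The proof also replaces the exponent $\rho/(3+\rho)$ in \eqref{old} by the sharp
exponent $\rho/(2+\rho)$, and it does not use (A3). The range of $x$ stated for
the lower bound in \eqref{old} needs a correction when
$\kappa_n=o(\varepsilon_n)$; see Remark \ref{range}.

Section \ref{sec2} contains the statements, Section \ref{sec3} develops the
three observations, and Section \ref{sec4} completes the proof.

From now on, $c$ and $C$ are positive constants that depend only on $\rho$.
They may change from line to line unless they carry an index. We write $O(t)$
for a quantity, possibly random, bounded in absolute value by $Ct$. Relations
between random variables hold almost surely.

\section{Main results}\label{sec2}

Let $X_1,\dots,X_n$ be square integrable martingale differences for a filtration
$(\FF_i)_{0\leq i\leq n}$ with $\FF_0$ trivial. Define $S_n$, $[S]_n$ and $W_n$
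as above, with $W_n=0$ when $[S]_n=0$. Write
$\EE_{i-1}=\EE[\,\cdot\,|\FF_{i-1}]$ and $B_n^2=\sum_{i=1}^n\EE X_i^2>0$. The
conditions of \cite{FGLS} are the following, where $\delta_n\in[0,\frac14]$,
$\varepsilon_n,\kappa_n,\gamma_n\in(0,\frac14]$ and $\rho>0$.
\begin{description}
\item[(A1)] $\big|\sum_{i=1}^n\EE_{i-1}X_i^2-B_n^2\big|\leq\delta_n^2B_n^2$.
\item[(A2)] $\sum_{i=1}^n\EE_{i-1}|X_i|^{2+\rho}\leq\varepsilon_n^\rho B_n^{2+\rho}$.
\item[(A3)] $\EE_{i-1}X_i^2\leq\kappa_n^2B_n^2$ for all $i$.
\item[(A4)] $\rho\leq1$, and
$\EE_{i-1}|X_i|^{2+\rho}\leq(\gamma_nB_n)^\rho\,\EE_{i-1}X_i^2$ for all $i$.
\end{description}

The first theorem contains \eqref{old}, which is Theorem 2.1 of \cite{FGLS}.

\begin{thm}\label{th1}
Suppose that (A1) and (A2) hold, and put $r=\min\{\rho,1\}$. Then for
$0\leq x\leq c\,\varepsilon_n^{-1}$,
\[
\bigg|\ln\frac{\PP(W_n\geq x)}{\tail(x)}\bigg|\leq
C\Big(x^{2+r}\varepsilon_n^{r}+x^2\delta_n^2
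+(1+x)\big(\varepsilon_n^{\rho/(2+\rho)}+\delta_n\big)\Big).
\]
The upper bound on $\PP(W_n\geq x)$ holds for every $x\geq0$. The same
statements are true for $\PP(W_n\leq-x)$.
\end{thm}

\begin{remark}\label{range}
In the arXiv text of \cite{FGLS}, \eqref{old} is stated for
$x=o(\max\{\varepsilon_n^{-1},\kappa_n^{-1}\})$. If $\varepsilon_n/\kappa_n$ is
bounded, Theorem \ref{th1} covers this range. If
$\varepsilon_n/\kappa_n\to\infty$, however slowly, Theorem \ref{th1} still gives
the upper bound, but the lower bound is false in that range.

Indeed, let $m=m(n)\to\infty$ with $1\leq m\leq\sqrt n/4$, and put
$k=\lceil n/m\rceil$. Take independent variables, of which $k$ are symmetric
signs and the other $n-k$ are centered with values in $\{-m,1/m\}$. All have
variance $1$, so (A1)--(A3) hold for every $\rho$ with $\delta_n=0$,
$\kappa_n=n^{-1/2}$ and $\varepsilon_n=m\kappa_n$. Since $S_n\leq2k$ and
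$[S]_n\geq k$, we have $\PP(W_n\geq x)=0$ at $x=3\sqrt k=o(\kappa_n^{-1})$.
\end{remark}

\begin{remark}
The exponent $\rho/(3+\rho)$ is optimal in the Berry--Esseen bound when the
moment conditions hold only in mean; see \cite{H88} and \cite{FS18}. A variant
of the example used there shows that $\rho/(2+\rho)$ is optimal under (A2). Fix
a small $b>0$ and let $X_1,\dots,X_{n-1}$ be i.i.d.\ centered normal variables
of total variance $1-b^2$. Put $s=S_{n-1}$ if $S_{n-1}\in[b,2b]$ and $s=b$
otherwise, and let $X_n$ be conditionally centered with values in
$\{-s,b^2/s\}$. For large $n$, (A1) and (A2) hold with $\delta_n=0$ and
$\varepsilon_n^{\rho/(2+\rho)}=3b$, while $\PP(W_n=0)\geq cb$.
\end{remark}

Because $r/(2+r)\leq\rho/(2+\rho)$, Theorem \ref{th1} has the following
immediate consequence.

\begin{corollary}
Suppose that (A1) and (A2) hold with $\varepsilon_n,\delta_n\to0$. Then
$\PP(W_n\geq x)/\tail(x)\to1$ uniformly for
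$0\leq x=o(\min\{\varepsilon_n^{-r/(2+r)},\delta_n^{-1}\})$.
\end{corollary}

The second theorem contains Theorems 2.2--2.4 of \cite{FGLS}.

\begin{thm}\label{th2}
Suppose that (A1), (A2) and (A4) hold. Put $\widetilde\gamma_n=\gamma_n^\rho$ if
$\rho<1$, and $\widetilde\gamma_n=\gamma_n|\ln\gamma_n|$ if $\rho=1$. Then for
$0\leq x\leq c\max\{\varepsilon_n^{-1},\gamma_n^{-1}\}$,
\[
\bigg|\ln\frac{\PP(W_n\geq x)}{\tail(x)}\bigg|\leq
C\Big(x^{2+\rho}\varepsilon_n^{\rho}+x^2\delta_n^2
+(1+x)\big(\widetilde\gamma_n+\delta_n\big)\Big).
\]
The same statement is true for $\PP(W_n\leq-x)$.
\end{thm}

The bound in \cite{FGLS} has the two further terms $(1+x)x^\rho\gamma_n^\rho$
and $(1+x)\varepsilon_n^{\rho(2-\rho)/4}/(1+x^{\rho(2+\rho)/4})$. Without them
we recover \eqref{iid} for $\rho<1$. For bounded $x$ we obtain the rate that Fan
\cite{F19} proved for standardized martingales.

\section{Preliminary lemmas}\label{sec3}

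We use the conjugate measure method, which Grama and Haeusler \cite{GH00}
developed for martingales and \cite{FGLS} adapted to self-normalization.
Truncation at a level of order $1/x$, and the use of the arithmetic mean for the
lower bound, come from \cite{S97}, \cite{S99} and \cite{JSW03}. No result of
these papers is assumed.

The two theorems are proved together. We drop the index $n$ from
$\delta_n,\varepsilon_n,\gamma_n$. For Theorem \ref{th1} put
$\omega=\varepsilon^{\rho/(2+\rho)}$. For Theorem \ref{th2} put
$\omega=\widetilde\gamma_n$, and replace $\varepsilon$ by
$\min\{\varepsilon,2^{1/\rho}\gamma\}$, which preserves (A2) in view of (A1) and
(A4). In both cases $\varepsilon^r\leq2\omega$. Fix $x\geq0$ and set
\[
y=\max\{1,x\},\qquad a=y(y\varepsilon)^r,\qquad \tau=\omega+\delta+y\delta^2+a.
\]
Then $y\tau$ is at most a constant times the bound claimed in either theorem.
The conditions are invariant under $X_i\mapsto-X_i$, so it suffices to prove
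\begin{equation}\label{goal}
\PP(W_n\geq x)\geq\tail(x)e^{-Cy\tau}\quad(x\leq c/\varepsilon),\qquad\qquad
\PP(W_n\geq x)\leq\tail(x)e^{Cy\tau}\quad(x\geq0).
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{mills}
c\leq y\,e^{x^2/2}\,\tail(x)\leq C,\qquad\qquad
\tail(x+t)\geq\tail(x)e^{-Cyt}\quad(0\leq t\leq1).
\end{equation}
The second follows from the first by integrating $\Phi'/\tail$.

Put $\xi_i=X_i/B_n$, $M=\sum\xi_i$ and $[M]=\sum\xi_i^2$, so that
\[
\big\{M>x\sqrt{[M]}\big\}\subseteq\{W_n\geq x\}\subseteq\big\{M\geq x\sqrt{[M]}\big\}.
\]
Write
\[
\sigma_i^2=\EE_{i-1}\xi_i^2,\qquad m_i=\EE_{i-1}|\xi_i|^{2+r},\qquad e_i=y^rm_i.
\]
Jensen's inequality, (A1), (A2) and the bound
$|t|^r\leq\varepsilon^r+\varepsilon^{r-\rho}|t|^\rho$ give
\begin{equation}\label{sums}
\sigma_i^{2+r}\leq m_i,\qquad \Big|\sum\sigma_i^2-1\Big|\leq\delta^2,\qquad
\sum e_i\leq3a/y.
\end{equation}

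Let $\bx_i$ be the point of $[-2/y,2/y]$ nearest to $\xi_i$, and set
\[
T=\sum\bx_i,\qquad Q=\sum\bx_i^{\,2},\qquad v_i=\EE_{i-1}\bx_i^{\,2},\qquad
\Delta_i=\xi_i^2-\bx_i^{\,2}\geq0.
\]
If $\xi_i\neq\bx_i$, then $|\xi_i|>|\bx_i|=2/y$. Hence
\begin{equation}\label{trunc}
\begin{gathered}
|\xi_i-\bx_i|\leq y\Delta_i,\qquad \sigma_i^2-v_i=\EE_{i-1}\Delta_i\leq e_i,\\
\PP(\xi_i\neq\bx_i\,|\,\FF_{i-1})\leq y^2e_i,\qquad
v_i^2\leq\EE_{i-1}\bx_i^{\,4}\leq4e_i/y^2.
\end{gathered}
\end{equation}

The first lemma disposes of the large increments in the upper bound.

\begin{lemma}\label{lem1}
If $M\geq x\sqrt{[M]}$ and $Q<4$, then $T\geq x\sqrt Q$. Moreover,
\[
\PP(Q\geq4)\leq C\,\tail(x)\big(e^{Cy\tau}-1\big).
\]
\end{lemma}

\begin{proof}
Let $Q<4$. If $x\leq1$ or $Q=0$, no increment has been truncated and there is
nothing to prove. Otherwise put $L=\sum|\xi_i-\bx_i|$. By the Cauchy--Schwarz
inequality, $\sqrt{Q[M]}\geq\sum\bx_i\xi_i=Q+2L/x$. Therefore
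\[
T+L\geq M\geq x\sqrt{[M]}\geq x\sqrt Q+2L/\sqrt Q\geq x\sqrt Q+L.
\]

For the second claim, the martingale differences $w_i=y^2(\bx_i^{\,2}-v_i)$
satisfy $|w_i|\leq4$ and $\EE_{i-1}w_i^2\leq4y^2e_i$. Thus
$\EE_{i-1}e^{\pm w_i}\leq\exp\{Cy^2e_i\}$, and \eqref{sums} gives
$\EE\cosh(\sum w_i)\leq e^{Cy\tau}$. On $\{Q\geq4\}$ we have
$\sum w_i\geq2y^2$. Apply Markov's inequality to $\cosh(\sum w_i)-1$, noting
that $\cosh(2y^2)-1\geq c/\tail(x)$ by \eqref{mills}.
\end{proof}

Next, let $g$ be one of the two functions
\[
g_-(q)=\frac{2q}{1+q},\qquad g_+(q)=\frac{1+q}2,\qquad q\geq0.
\]
We have $g_-(q)\leq\sqrt q\leq g_+(q)$, $g(1)=1$, $|g'|\leq2$ and $|g''|\leq4$.
To write $T-xg(Q)$ as a sum, define
\[
A_k=1+\delta^2+\sum_{i\leq k}(\bx_i^{\,2}-v_i)\geq0,\qquad
\zeta_i=\bx_i-x\big(g(A_i)-g(A_{i-1})\big).
\]
Since $A_0=1+\delta^2$ and $0\leq A_n-Q\leq2\delta^2+3a/y$, telescoping gives
\begin{equation}\label{tele}
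\Big|T-xg(Q)-\Big(\sum\zeta_i-x\Big)\Big|\leq6y\delta^2+6a.
\end{equation}

In the lower bound we shall discard some paths. To allow for this, let $\chi_i$
be any $\FF_i$-measurable indicators such that
\begin{equation}\label{chi}
\chi_i=1\ \text{ on }\{\xi_i=\bx_i\},\qquad \EE_{i-1}\chi_i\geq1/2.
\end{equation}
For $0\leq\lambda\leq4y$, define the conjugate probability measure
\[
d\PP^\lambda=\prod_{i=1}^n\frac{\chi_ie^{\lambda\zeta_i}}{z_i}\,d\PP,\qquad
z_i=\EE_{i-1}\big[\chi_ie^{\lambda\zeta_i}\big].
\]
It is carried by the event $\Gamma=\{\chi_1=\dots=\chi_n=1\}$. Under
$\PP^\lambda$, the conditional expectation of an $\FF_i$-measurable variable $f$
given $\FF_{i-1}$ is
$\EE^\lambda_{i-1}f=\EE_{i-1}[f\chi_ie^{\lambda\zeta_i}]/z_i$. Put
\[
b_i=\EE^\lambda_{i-1}\zeta_i,\qquad\eta_i=\zeta_i-b_i,\qquad
Y_k=\sum_{i\leq k}\eta_i,
\]
so that $(Y_k)$ is a martingale under $\PP^\lambda$. All constants below are
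uniform in $g$, $(\chi_i)$ and $\lambda\in[0,4y]$.

\begin{lemma}\label{lem2}
We have
\begin{equation}\label{mom1}
\ln z_i=\tfrac12\lambda^2\sigma_i^2+O(y^2e_i),\qquad
b_i=\lambda\sigma_i^2+O(ye_i),\qquad
\EE^\lambda_{i-1}\eta_i^2=\sigma_i^2+O(e_i),
\end{equation}
and
\begin{equation}\label{mom2}
\EE^\lambda_{i-1}\eta_i^2\leq C\sigma_i^2,\qquad
\EE^\lambda_{i-1}|\eta_i|^{2+r}\leq Cm_i.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $i$ and write $\EE$ for $\EE_{i-1}$. The variable
$\alpha=|\bx|+\sqrt v\leq4/y$ satisfies $\EE\alpha^2\leq4\sigma^2$ and
$\EE\alpha^{2+r}\leq8m$, hence $y\EE\alpha^3=O(e)$. Also
$|\zeta-\bx|\leq2y\alpha^2$, so $|\zeta|\leq9\alpha$ and $\lambda\zeta=O(1)$. By
\eqref{chi}, $c\leq z\leq C$. The density $\chi\exp(\lambda\zeta)/z$ is
therefore bounded, which proves \eqref{mom2}.

Expand $g$ at $A_{i-1}$. The linear term has conditional mean zero, so
\eqref{trunc} gives
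\[
\EE\zeta=\EE\bx+O(y\EE\alpha^4)=O(ye),\qquad
\EE\zeta^2=v+O(y\EE\alpha^3)=v+O(e),\qquad y\EE|\zeta|^3=O(e).
\]
Now expand the exponential. Since $\zeta=O(1/y)$ and $\EE(1-\chi)\leq y^2e$,
\[
z=1+\tfrac12\lambda^2v+O(y^2e),\quad
\EE[\chi\zeta\exp(\lambda\zeta)]=\lambda v+O(ye),\quad
\EE[\chi\zeta^2\exp(\lambda\zeta)]=v+O(e).
\]
As $\sigma^2=v+O(e)$, it is enough to prove \eqref{mom1} with $v$ in place of
$\sigma^2$. If $y^2e\leq1$, this follows from the last display, because
$z-1=O(y^2(v+e))$ and $y^2(v+e)^2=O(e)$ by \eqref{trunc}. If $y^2e>1$, it is
trivial, because $\ln z$, $y\zeta$ and $y^2v$ are all $O(1)$.
\end{proof}

Summing \eqref{mom1} and using \eqref{sums}, we find
$\sum\ln z_i=\lambda^2/2+O(y\tau)$ and $|\sum b_i-\lambda|\leq4y\delta^2+Ca$.
Consequently, for every event $B$,
\begin{equation}\label{change}
\PP(B\cap\Gamma)=e^{-\lambda^2/2+O(y\tau)}\,
\EE^\lambda\big[e^{-\lambda Y_n}\mathbf 1_B\big],
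\end{equation}
and, by \eqref{tele},
\begin{equation}\label{approx}
\big|T-xg(Q)-(Y_n+\lambda-x)\big|\leq10y\delta^2+Ca.
\end{equation}

It remains to show that $Y_n$ is nearly normal. The scheme of smoothing,
telescoping and bounding the Kolmogorov distance by a fraction of itself is
Bolthausen's \cite{Bo82}. The shortcut is in Step 3.

\begin{proposition}\label{BE}
We have $D:=\sup_u|\PP^\lambda(Y_n\leq u)-\Phi(u)|\leq C\tau$.
\end{proposition}

\begin{proof}
In both settings there are numbers $\ell\in(0,\omega]$ and
$\beta=\beta(\rho)>0$, and variables $q_k\geq0$, such that
\begin{equation}\label{both}
\sigma_k\leq\ell,\qquad \sum q_k\leq\ell^2,\qquad
\frac{m_k}{s^r}\leq q_k+\sigma_k^2\Big(\frac\ell s\Big)^\beta\ \ (s\geq\ell),
\qquad\int_\ell^2\Big(\frac\ell s\Big)^\beta ds\leq C\omega.
\end{equation}
For Theorem \ref{th2}, take $\ell=\gamma$, $q_k=0$ and $\beta=\rho$. For Theorem
\ref{th1}, take $\ell=\omega$ and $q_k=\ell^{-\rho}\EE_{k-1}|\xi_k|^{2+\rho}$.
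If $\rho\leq1$, then $m_ks^{-r}\leq q_k$ and $\beta=2$ will do. If $\rho>1$,
take $\beta=\rho/(\rho-1)$ and use Young's inequality
$|\xi_k|/s\leq(|\xi_k|/\ell)^\rho+(\ell/s)^\beta$. In every case
$\sigma_k\leq\ell$ follows from Jensen's inequality.

Let $h=K\tau$, where $K\geq1$ is chosen at the end; until then the constants do
not depend on $K$. We may assume $h\leq1$, since otherwise $D\leq K\tau$. Define
$s_k>0$ by
\[
s_k^2=h^2+1+\delta^2-\sum_{i\leq k}\sigma_i^2.
\]
Then $s_k$ is $\FF_{k-1}$-measurable, $h\leq s_k\leq2$, $s_n\leq2h$, and
$\sum_{i\geq k}\sigma_i^2\leq s_{k-1}^2\leq2s_k^2$. Let $\NN$ be a standard
normal variable independent of $\FF_n$, and put
\[
D^*=\sup_u\big|\PP^\lambda(Y_n+s_n\NN\leq u)-\Phi(u)\big|.
\]

\emph{Step 1: smoothing.} The event $\{Y_n+s_n\NN\leq u+4h\}$ contains the
disjoint events $\{Y_n\leq u,\,|\NN|\leq2\}$ and
$\{Y_n\leq u-2h|\NN|,\,|\NN|>2\}$. Put $p=2\Phi(2)-1\geq3/4$. As
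$\Phi'\leq1/2$,
\[
\Phi(u)+2h+D^*\geq p\,\PP^\lambda(Y_n\leq u)+(1-p)(\Phi(u)-D)-h.
\]
The same holds for $-Y_n$. Together these give $pD\leq(1-p)D+D^*+3h$, so
\begin{equation}\label{smooth}
D\leq2D^*+6h.
\end{equation}

\emph{Step 2: telescoping.} For all real $z$ and $t$,
\begin{equation}\label{taylor}
\big|\Phi(z+t)-\Phi(z)-t\Phi'(z)-\tfrac12t^2\Phi''(z)\big|
\leq\frac{C\min\{t^2,|t|^3\}}{1+z^2}\leq\frac{C|t|^{2+r}}{1+z^2}.
\end{equation}
Indeed, if $|t|\leq1+|z|/2$, then $\Phi''$ and $\Phi'''$ are $O(1/(1+z^2))$
between $z$ and $z+t$. Otherwise each term on the left is $O(t^2/(1+z^2))$.

Fix $u$ and put $F_k=\Phi((u-Y_k)/s_k)$. Then $F_0=\Phi(u)+O(h)$ and
$\EE^\lambda F_n=\PP^\lambda(Y_n+s_n\NN\leq u)$. With $z=(u-Y_{k-1})/s_k$, we
have
\[
F_k=\Phi(z-\eta_k/s_k),\qquad
F_{k-1}=\EE^\lambda_{k-1}\Phi(z-\sigma_k\NN/s_k).
\]
Apply \eqref{taylor} to both. The first order terms have mean zero. By Lemma
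\ref{lem2} and \eqref{sums}, the conditional variances of $\eta_k$ and
$\sigma_k\NN$ differ by $O(e_k)$, and their conditional absolute moments of
order $2+r$ are $O(m_k)$. Hence
\begin{equation}\label{step}
\big|\EE^\lambda_{k-1}F_k-F_{k-1}\big|\leq
C\,\frac{m_ks_k^{-r}+e_k}{s_k^2+(Y_{k-1}-u)^2}.
\end{equation}

\emph{Step 3: passing to the terminal value.} Put $R=Y_n-u$. By \eqref{mom2},
$\EE^\lambda_{k-1}R^2\leq(Y_{k-1}-u)^2+Cs_k^2$. Jensen's inequality then gives
\[
\frac1{s_k^2+(Y_{k-1}-u)^2}\leq C\,\EE^\lambda_{k-1}\frac1{s_k^2+R^2}.
\]
The numerator in \eqref{step} is $\FF_{k-1}$-measurable, so
\[
|\EE^\lambda F_n-F_0|\leq
C\,\EE^\lambda\sum_{k=1}^n\frac{m_ks_k^{-r}+e_k}{s_k^2+R^2}.
\]
This sum can be bounded path by path. Let $H=\max\{h,1/y\}$. For each $k$,
either $s_k\geq H$, or $s_k<1/y$ and then $e_k\leq m_ks_k^{-r}$. We use
\eqref{both}, \eqref{sums} and $\sigma_k^2=\int_{s_k}^{s_{k-1}}2s\,ds$, where
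$s_{k-1}\leq\sqrt2s_k$. With $J(s)=\EE^\lambda(s^2+R^2)^{-1}$, the result is
\[
|\EE^\lambda F_n-F_0|\leq C\bigg(\ell^2J(h)
+\int_h^2\Big(\frac\ell s\Big)^\beta sJ(s)\,ds+\frac\tau y\,J(H)\bigg).
\]
The function $t\mapsto(s^2+t^2)^{-1}$ has total variation $2/s^2$ and integral
$\pi/s$. Comparison with the normal law therefore gives $J(s)\leq2D/s^2+2/s$.
Since $\ell\leq\tau=h/K$, $H^2\geq h/y$ and $H\geq1/y$, we obtain
\[
D^*\leq C(K^{-1}+K^{-\beta})D+CK\tau.
\]
Choose $K$, depending only on $\rho$, so that the coefficient of $D$ is at most
$1/4$. The proposition now follows from \eqref{smooth}.
\end{proof}

\section{Proof of the main results}\label{sec4}

We prove the two inequalities in \eqref{goal}. Both use the identity
\begin{equation}\label{gauss}
\int_t^\infty e^{-xu}\,d\Phi(u)=e^{x^2/2}\,\tail(x+t).
\end{equation}

\subsection{Proof of the lower bound}

Take $g=g_+$ and $\chi_i=\mathbf 1_{\{\Delta_i\leq2e_i\}}$. Condition
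\eqref{chi} holds by \eqref{trunc} and Markov's inequality. Put
$U=M-xg_+([M])$, so that $U>0$ implies $W_n\geq x$. On $\Gamma$ we have
$\sum\Delta_i\leq6a/y$, and hence $U=T-xg_+(Q)+O(a)$. By \eqref{approx} and
\eqref{change},
\begin{equation}\label{U}
|U-(Y_n+\lambda-x)|\leq10y\delta^2+C_1a\qquad\text{on }\Gamma,
\end{equation}
and
\begin{equation}\label{low}
\PP(W_n\geq x)\geq e^{-\lambda^2/2-Cy\tau}\,
\EE^\lambda\big[e^{-\lambda Y_n}\mathbf 1_{\{U>0\}}\big].
\end{equation}
In particular, for $\lambda=x$ we have $U=Y_n+O(\tau)$ on $\Gamma$, and
Proposition \ref{BE} gives $\sup_u|\PP^x(U\leq u)-\Phi(u)|\leq C_2\tau$. Put
$t=10C_2\tau$.

\emph{Case 1: $t\leq1$.} Take $\lambda=x$. Since
$\Phi(t)-\Phi(0)\geq t/5=2C_2\tau$, we have
$\PP^x(0<U\leq u)\geq\Phi(u)-\Phi(t)$ for all $u\geq t$. As $e^{-xu}$ is
nonincreasing in $u$, \eqref{gauss} yields
\[
\EE^x\big[e^{-xU}\mathbf 1_{\{U>0\}}\big]\geq e^{x^2/2}\,\tail(x+t).
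\]
Because $xY_n=xU+O(y\tau)$, the claim follows from \eqref{low} and
\eqref{mills}.

\emph{Case 2: $t>1$ and $y\varepsilon\leq c_1$.} Here $\tau\geq c$, and
Chebyshev's inequality is enough. Take $\lambda=x+2+10y\delta^2+C_1a$. We fix
$c_1$ so small that $y\varepsilon\leq c_1$ implies
\[
\lambda\leq y\big(3+\tfrac{10}{16}+C_1(y\varepsilon)^r\big)\leq4y,\qquad
\EE^\lambda Y_n^2\leq1+\delta^2+C(y\varepsilon)^r\leq2,
\]
the second bound coming from \eqref{mom1}. Then $\PP^\lambda(|Y_n|<2)\geq1/2$,
and $U\geq Y_n+2$ on $\Gamma$ by \eqref{U}. Since $\tau\geq c$, we also have
$\lambda-x=O(\tau)$. Thus \eqref{low} gives
\[
\PP(W_n\geq x)\geq\tfrac12e^{-\lambda^2/2-2\lambda-Cy\tau}
\geq e^{-x^2/2-Cy\tau}\geq\tail(x)e^{-Cy\tau}.
\]

\emph{Case 3: $y\varepsilon>c_1$.} This case arises only when $\varepsilon$ is
not small. Now $y\tau\geq c_1^r$, so it suffices to bound $\PP(W_n\geq x)$ below
by a constant. Rosenthal's inequality \cite[Theorem 2.12]{HH80} states that
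\[
\EE|M|^{2+\rho}\leq C\,\EE\Big(\sum\sigma_i^2\Big)^{1+\rho/2}
+C\sum\EE|\xi_i|^{2+\rho},
\]
and the right side is bounded by (A1) and (A2). As $\EE M=0$ and $\EE M^2=1$,
H\"older's inequality gives $\EE M^+=\frac12\EE|M|\geq2c_2$ for some
$c_2\in(0,1)$. Take the range of $x$ in \eqref{goal} to be
$x\leq c_1c_2/\varepsilon$. Then $x<c_2y$, which forces $y=1$ and $x<c_2$. Since
$\EE\sqrt{[M]}\leq1$,
\[
c_2\leq\EE\big(M-x\sqrt{[M]}\big)^+\leq\EE\big[|M|\mathbf 1_{\{W_n\geq x\}}\big]
\leq\PP(W_n\geq x)^{1/2}.
\]
This proves the lower bound. \hfill$\square$

\subsection{Proof of the upper bound}

Take $g=g_-$, $\chi_i=1$ and $\lambda=x$, and put $U=T-xg_-(Q)$. By Lemma
\ref{lem1},
\[
\PP(W_n\geq x)\leq\PP(U\geq0)+C\,\tail(x)\big(e^{Cy\tau}-1\big).
\]
By \eqref{approx}, $U=Y_n+O(\tau)$. Proposition \ref{BE} then gives
$\PP^x(0\leq U\leq u)\leq\Phi(u)-\Phi(0)+C\tau$ for all $u\geq0$. From
\eqref{change}, \eqref{gauss} and \eqref{mills} we get
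\[
\PP(U\geq0)\leq e^{-x^2/2+Cy\tau}\,\EE^x\big[e^{-xU}\mathbf 1_{\{U\geq0\}}\big]
\leq e^{Cy\tau}\big(\tail(x)+C\tau e^{-x^2/2}\big)\leq\tail(x)e^{Cy\tau}.
\]
Finally, $e^s+C(e^s-1)\leq e^{(C+1)s}$ for $s\geq0$. This gives the upper bound
in \eqref{goal}, and Theorems \ref{th1} and \ref{th2} are proved.
\hfill$\square$

\end{document}
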